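\documentclass[10pt,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title[Complex Zero Decreasing Operators]{Master Theorems for Complex Zero
Decreasing Operators and Karlin's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear operator on real polynomials is complex zero decreasing if it never
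increases the number of non-real zeros. We determine all such operators, in
finite or infinite degree, by a condition on the symbol $T[(z+w)^n]$. For
diagonal operators this gives an algebraic and a transcendental answer to
Karlin's problem on zero-diminishing sequences, and it shows that the sequences
found by Laguerre in 1884 are not the only ones. We also prove the tropical
Descartes rule conjectured by Forsg{\aa}rd, Novikov and Shapiro, and deduce that
every positive sequence with $\ga_k^2\ge 34\ga_{k-1}\ga_{k+1}$ is complex zero
decreasing.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $Z(f)$ be the number of non-real zeros of a real polynomial or entire
function $f$, counted with multiplicity, and put $Z(0)=0$. Rolle's theorem gives
$Z(p')\le Z(p)$ for every real polynomial $p$. A linear operator $T$ that
satisfies $Z(Tp)\le Z(p)$ for all $p$ in its domain is called {\em complex zero
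decreasing}. The following is one of the basic open questions in the survey
\cite{CC2} of Craven and Csordas.

\begin{problem}\label{pb1}
Determine all complex zero decreasing operators on $\RR[z]$, and on the space
$\RR_n[z]$ of real polynomials of degree at most $n$.
\end{problem}

A real sequence $\ga=(\ga_k)_{k\ge0}$ is a {\em complex zero decreasing
sequence} (CZDS) if the operator $z^k\mapsto\ga_kz^k$ is complex zero
decreasing. Recall that the Laguerre--P\'olya class consists of the locally
uniform limits of real polynomials with only real zeros. A theorem of Laguerre
\cite{Lag} (see \cite{CC1}) says that $(\varphi(k))_{k\ge0}$ is a CZDS whenever
$\varphi$ belongs to this class and has no zeros in $[0,\infty)$. We say that a
positive sequence of this form is {\em of Laguerre type}. The next question goes
back to Karlin \cite[p.~382]{Kar}, who stated it for the reciprocal sequences
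$(1/\ga_k)$, known as zero-diminishing sequences.

\begin{problem}\label{pb2}
Determine all positive CZDS. In particular, is each of them of Laguerre type?
\end{problem}

The results known so far point towards a positive answer to the last question.
Craven and Csordas \cite{CC1} found all CZDS that are interpolated by
polynomials. Bakan, Craven, Csordas and Golub \cite{BCCG} proved that a positive
CZDS with $\limsup\ga_k^{1/k}>0$ is of Laguerre type. Bakan and Ruscheweyh
\cite{BR} reached the same conclusion under a Carleman condition on $(1/\ga_k)$.
As far as we know, no other positive CZDS has been found. The sequences that
decay very fast are the least understood, and the following test case has been
singled out \cite{CC2,FNS}.

\begin{problem}\label{pb3}
Is $(e^{-k^\alpha})_{k\ge0}$ a CZDS for $\alpha=3,4,\ldots$, or more generally
for real $\alpha>2$?
\end{problem}

Forsg{\aa}rd, Novikov and Shapiro \cite{FNS} conjectured that Descartes' rule of
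signs remains true if one looks only at the vertices of the Newton polygon of
$\sum e^{-k^2}a_kz^k$. They proved this up to degree four, obtained a version
with weights that depend on the degree, and showed that their conjecture would
answer Problem~\ref{pb3} for large $\alpha$.

Much more is known about the weaker requirement that $Z(p)=0$ should imply
$Z(Tp)=0$. P\'olya and Schur \cite{PS} described the diagonal operators with
this property, and Borcea and Br\"and\'en \cite{BB} described all of them. The
idea of \cite{BB} is to apply $T$ only to polynomials whose zeros coincide, that
is, to study the {\em symbol} $T[(z+w)^n]$, and to reach arbitrary polynomials
through the Grace--Walsh--Szeg\H{o} coincidence theorem. Operators of small rank
form a separate family.

In this paper we carry that idea over to Problem~\ref{pb1}. The
Grace--Walsh--Szeg\H{o} theorem does not count zeros, so we replace it by a real
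coincidence theorem, namely P\'olya's mean value theorem for Wronskians
\cite{Pol}. To control $\ka$ pairs of non-real zeros we evaluate the symbol at
$\ka$ points at once. This solves Problem~\ref{pb1} (\S\ref{ss21}). For
sequences we obtain two criteria of the P\'olya--Schur kind, and one of them
produces positive CZDS that are not of Laguerre type. This solves
Problem~\ref{pb2} (\S\ref{ss22}). In \S\ref{ss23} we state the tropical
Descartes rule, which proves the conjecture of \cite{FNS} and answers
Problem~\ref{pb3} for all $\alpha\ge5/2$. The range $2<\alpha<5/2$ is left open.
The proofs are in \S\ref{s3}, and \S\ref{s4} lists some remaining questions.

\section{Main Results}\label{s2}

\subsection{Complex Zero Decreasing Operators}\label{ss21}

Throughout, $H=\{z\in\CC:\im z>0\}$ and $\ka,n$ are positive integers. Operators
on polynomials in $z$ treat $w$ as a constant.

\begin{definition}\label{def1}
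A linear operator $T$ is {\em zero decreasing at level $\ka$} if $Z(Tp)<2\ka$
whenever $Z(p)<2\ka$.
\end{definition}

Since $Z$ takes even values, $T$ is complex zero decreasing if and only if it is
zero decreasing at every level. Level one is the case treated in \cite{BB}.

\begin{definition}\label{def2}
Let $n\ge2\ka-1$, and let $F\in\RR[z,w]$ have degree at most $n$ in $w$. We call
$F$ {\em $\ka$-stable} (in degree $n$) if, for all distinct
$\zeta_1,\ldots,\zeta_\ka\in H$ and all integers $0\le r\le n+1-2\ka$, the
Wronskian of the $2\ka$ real polynomials
$$
\re\,\partial_w^rF(\zeta_j,w),\quad \im\,\partial_w^rF(\zeta_j,w),
\qquad 1\le j\le\ka,
$$
in the real variable $w$ has no real zeros.
\end{definition}

For $\ka=1$ and $r=0$ the Wronskian is $\im(\overline F\,\partial_wF)$. It has no
real zeros if $F(\zeta_1,\cdot)$ is non-constant and has all its zeros in $H$,
or all in $-H$. This is how the stability condition of \cite{BB} reappears.

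\begin{notation}\label{not1}
For fixed $n$ let $R_w=(1+w^2)\partial_w-nw$. This operator maps $\RR_n[w]$ into
itself.
\end{notation}

Our first theorem answers Problem~\ref{pb1} one level at a time.

\begin{theorem}\label{master}
Let $T:\RR_n[z]\to\RR[z]$ be a linear operator and let $F(z,w)=T[(z+w)^n]$. Then
$T$ is zero decreasing at level $\ka$ if and only if either
\begin{itemize}
\item[(a)] $T$ has rank at most $2\ka$ and every polynomial in its range has
fewer than $2\ka$ non-real zeros, or
\item[(b)] $n\ge2\ka-1$ and $(1+\eps R_w)^nF$ is $\ka$-stable for every $\eps>0$.
\end{itemize}
If $T$ is injective and $n\ge2\ka-1$, then $T$ is zero decreasing at level $\ka$
if and only if $F$ itself is $\ka$-stable.
\end{theorem}

An operator on $\RR[z]$ is therefore complex zero decreasing exactly when each
of its restrictions to $\RR_n[z]$ satisfies (a) or (b) for every $\ka$.

\begin{remark}
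The factor $(1+\eps R_w)^n$ is needed only because of the kernel of $T$. For
example, $d/dz$ is complex zero decreasing, but its symbol has degree $n-1$ in
$w$ and so is not $\ka$-stable in degree $n$.
\end{remark}

\begin{corollary}[Injective Operators]\label{inj}
For an injective linear operator $T$ on $\RR[z]$ the following are equivalent:
\begin{itemize}
\item[(i)] $T$ is complex zero decreasing,
\item[(ii)] $Z\big(T[(z+w)^mg(z)]\big)\le\deg g$ for all $w\in\RR$, all $m\ge0$
and all non-zero $g\in\RR[z]$,
\item[(iii)] $T[(z+w)^n]$ is $\ka$-stable for all $\ka$ and all $n\ge2\ka-1$.
\end{itemize}
\end{corollary}

\subsection{Karlin's Problem}\label{ss22}

\begin{notation}\label{not2}
We write $\theta=z\,d/dz$, so that $E(\theta)z^k=E(k)z^k$ for a polynomial $E$.
To a positive sequence $\ga$ we attach
$$
J_n(z)=\sum_{k=0}^n\binom nk\ga_kz^k,\qquad
\Phi(z)=\sum_{k=0}^\infty\frac{\ga_k}{k!}z^k,\qquad
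Q_k=\frac{\ga_k^2}{\ga_{k-1}\ga_{k+1}}\quad(k\ge1).
$$
\end{notation}

\begin{theorem}[Algebraic and Transcendental Characterizations]\label{karlin}
For a positive sequence $\ga$ the following are equivalent:
\begin{itemize}
\item[(i)] $\ga$ is a CZDS,
\item[(ii)] $Z(E(\theta)J_n)\le\deg E$ for all $n$ and all non-zero real
polynomials $E$,
\item[(iii)] $\Phi$ is an entire function of exponential type, and
$Z(E(\theta)\Phi)\le\deg E$ for all non-zero real polynomials $E$.
\end{itemize}
In {\rm(ii)} and {\rm(iii)} it is enough to consider polynomials $E$ that are
positive on $\RR$.
\end{theorem}

For $E=1$ these are the two conditions of P\'olya and Schur. Criterion (iii) can
be checked when the zeros of $\Phi$ form a geometric progression, and this
refutes the converse of Laguerre's theorem.

\begin{theorem}\label{qexp}
For every $0<q<1$ the sequence
$$
\ga_k=\frac{k!\,q^{k(k-1)/2}}{(1-q)(1-q^2)\cdots(1-q^k)},\qquad k\ge0,
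$$
is a CZDS, and it is not of Laguerre type.
\end{theorem}

\begin{remark}
Here $\ga_k\ge q^{k^2/2}$. Hence the Carleman condition of \cite{BR} cannot be
replaced by the bound $\ga_k\ge e^{-\delta k^2}$, however small $\delta>0$ is.
\end{remark}

\subsection{A Tropical Descartes Rule and Rapidly Decreasing
Sequences}\label{ss23}

Let $Z_+(p)$ be the number of positive zeros of $p$, counted with multiplicity.

\begin{definition}\label{def3}
Let $p=\sum a_kz^k$ be a non-zero real polynomial and let $\la$ be a positive
sequence. An index $k$ is {\em $\la$-dominant} for $p$ if there is an $x>0$ such
that $\la_k|a_k|x^k>\la_j|a_j|x^j$ for all $j\ne k$.
\end{definition}

\begin{theorem}[Tropical Descartes Rule]\label{trop}
Suppose that $\la_k^2\ge7\la_{k-1}\la_{k+1}$ for all $k\ge1$. Then $Z_+(p)$ is at
most the number of sign changes in the sequence of those coefficients $a_k$
whose index is $\la$-dominant for $p$.
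\end{theorem}

Applied to $p(-z)$, the theorem bounds the number of negative zeros. Since
$e^2>7$ we may take $\la_k=e^{-k^2}$, which is the conjecture of \cite{FNS}.

Hutchinson \cite{Hut} proved that $\sum\ga_kz^k$ and all its sections have only
real zeros if $Q_k\ge4$ for all $k$. The same kind of condition forces $\ga$ to
be a CZDS, but the constant has to be larger.

\begin{theorem}\label{hutch}
{\rm(a)} Every positive sequence with $Q_k\ge34$ for all $k\ge1$ is a CZDS.

{\rm(b)} For each $C<16/3$ there is a positive sequence with $Q_k\ge C$ for all
$k\ge1$ that is not a CZDS.
\end{theorem}

\begin{corollary}\label{alpha}
The sequence $(e^{-k^\alpha})_{k\ge0}$ is a CZDS for every $\alpha\ge5/2$.
\end{corollary}

\begin{remark}
In Theorem~\ref{hutch}(a) the quotients $Q_k$ can be chosen independently of one
another. So a positive CZDS can be very irregular and can decay arbitrarily
fast. This is why Theorem~\ref{karlin} is a criterion and not a product formula
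for $\ga_k$.
\end{remark}

\section{Proofs of the Main Results}\label{s3}

We use Hurwitz' theorem in the following form: if $f_i\to f$ locally uniformly
on $\CC$, then $Z(f)\le\liminf Z(f_i)$. Zero terms are discarded when we count
sign changes of a sequence.

\subsection{Coincidence of Real Zeros}\label{ss31}

The first lemma is P\'olya's mean value theorem \cite{Pol}. It turns scattered
real zeros of one function into a single multiple zero of a linear combination.
We include the short proof. The letter $W$ denotes a Wronskian.

\begin{lemma}[P\'olya]\label{polya}
Let $u_1,\ldots,u_m,f$ be real polynomials such that $W_i=W(u_1,\ldots,u_i)$ has
no real zeros for $1\le i\le m$. If $f$ has at least $m+1$ real zeros, counted
with multiplicity, then $W(u_1,\ldots,u_m,f)$ has a real zero.
\end{lemma}

\begin{proof}
Put $W_0=1$, $f_0=f$ and $f_i=W(u_1,\ldots,u_i,f)$. Jacobi's identity for
Wronskians reads $(f_{i-1}/W_i)'=W_{i-1}f_i/W_i^2$. By Rolle's theorem $f_i$ has
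at least $m+1-i$ real zeros.
\end{proof}

We also need the older version for the functions $x^a$ on a half-line, which is
Laguerre's route to Descartes' rule. For real $a$ and $x>0$ one has
$(\theta-a)f=x^{a+1}(x^{-a}f)'$. Hence
\begin{equation}\label{rolle}
Z_+(E(\theta)f)\ge Z_+(f)-\deg E\quad\text{if $E$ has only real zeros},
\end{equation}
unless $E(\theta)f=0$. The same holds for negative zeros.

Next we translate Definition~\ref{def2} into a statement about $T$.

\begin{lemma}\label{test}
Let $n\ge2\ka-1$ and let $T:\RR_n[z]\to\RR[z]$ be linear. Then $T[(z+w)^n]$ is
$\ka$-stable if and only if the following holds.
\begin{itemize}
\item[$(*)$] If $w\in\RR$, $0\le m\le n+1-2\ka$ and
$0\ne g\in\RR_{2\ka-1}[z]$, then $T[(z+w)^mg]$ does not vanish at $\ka$ distinct
points of $H$.
\end{itemize}
In particular, $(*)$ requires $T[(z+w)^mg]\ne0$.
\end{lemma}

\begin{proof}
Fix $w\in\RR$ and put $m=n+1-2\ka-r$. The polynomials
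$\partial_w^{r+i}(z+w)^n$ with $0\le i<2\ka$ form a basis of
$(z+w)^m\RR_{2\ka-1}[z]$. The Wronskian in Definition~\ref{def2} is the
determinant, in this basis, of the real linear map
$p\mapsto(Tp(\zeta_1),\ldots,Tp(\zeta_\ka))\in\CC^\ka$.
\end{proof}

The next lemma plays the part that the Grace--Walsh--Szeg\H{o} theorem plays in
\cite{BB}.

\begin{lemma}\label{suff}
Let $n\ge2\ka-1$ and let $T:\RR_n[z]\to\RR[z]$ be linear. If $T[(z+w)^n]$ is
$\ka$-stable, then $T$ is zero decreasing at level $\ka$.
\end{lemma}

\begin{proof}
Suppose that $Z(p)<2\ka\le Z(Tp)$. We first arrange that $Tp$ vanishes at $\ka$
distinct points of $H$.

The inequality $Z(Tp)\ge2\ka$ survives small perturbations of $p$, so we may
assume that the real zeros of $p$ are simple. Put $d=\max(\deg p,2\ka-1)$. Then
both inequalities hold on a neighborhood of $p$ in $\RR_d[z]$.

No point $\zeta_1\in H$ is a common zero of $T(\RR_{2\ka-1}[z])$. Otherwise,
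vanishing at $\ka-1$ further points would impose only $2\ka-2$ real conditions
on a space of dimension $2\ka$, contrary to $(*)$ with $m=0$. Hence there is an
$f\in\RR_d[z]$ such that $Tf$ is non-zero at each of the finitely many zeros of
$Tp$ in $H$. The rational function $Tp/Tf$ is not constant, and $T(p+\delta f)$
can have a multiple zero in $H$ only if $-\delta$ is one of its finitely many
critical values. After replacing $p$ by $p+\delta f$ for a suitable small
$\delta$, we may assume that $Tp$ vanishes at distinct points
$\zeta_1,\ldots,\zeta_\ka\in H$.

Consider the real vector space
$$
K=\{u\in\RR_n[z]:Tu(\zeta_1)=\cdots=Tu(\zeta_\ka)=0\}.
$$
Its codimension is at most $2\ka$, and $K\cap\RR_{2\ka-1}[z]=\{0\}$ by $(*)$. It
follows that $K_i=K\cap\RR_{2\ka-1+i}[z]$ has dimension exactly $i$ for
$0\le i\le n+1-2\ka$. Since $0\ne p\in K$, we have $\deg p=2\ka-1+s$ with
$s\ge1$. Choose $u_i\in K_i\setminus K_{i-1}$ for $1\le i\le s$, with $u_s=p$.

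If $W(u_1,\ldots,u_i)$ vanished at a real point $-w$, then some non-zero element
of $K_i$ would have the form $(z+w)^ig$ with $\deg g\le2\ka-1$. This is excluded
by $(*)$. So none of these $s$ Wronskians has a real zero. On the other hand $p$
has $\deg p-Z(p)\ge s+1$ real zeros, and Lemma~\ref{polya} gives a real zero of
$W(u_1,\ldots,u_{s-1},p)$. This is a contradiction.
\end{proof}

To deal with the kernel of $T$ we use a periodic version of Nuij's smoothing
operator \cite{Nuij}. Let $S_\eps=(1+\eps R_z)^n$, acting on $\RR_n[z]$.

\begin{lemma}\label{smooth}
Let $\eps>0$, and let $p\in\RR_n[z]$ be non-zero with $Z(p)<2\ka$. Then
$Z(u)<2\ka$ for all $u$ in a neighborhood of $S_\eps p$ in $\RR_n[z]$.
\end{lemma}

\begin{proof}
Put $\hat p(t)=(\cos t)^np(\tan t)$. This trigonometric polynomial satisfies
$\hat p(t+\pi)=(-1)^n\hat p(t)$ and has exactly $n-Z(p)$ real zeros modulo $\pi$,
counted with multiplicity. Under $p\mapsto\hat p$ the operator $R_z$ becomes
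$d/dt$.

For a non-zero function $v$ of this kind let $N_j(v)=\sum\min(\mu,j)$, where
$\mu$ runs over the multiplicities of the real zeros of $v$ modulo $\pi$. The
function $v+\eps v'=\eps e^{-t/\eps}(e^{t/\eps}v)'$ is non-zero. It changes sign
strictly between any two consecutive zeros of $v$, and it vanishes to order
$\mu-1$ at a zero of $v$ of order $\mu$. So it has at least $N_1(v)$ sign changes
modulo $\pi$, and for $j\ge2$
$$
N_{j-1}(v+\eps v')\ge N_1(v)+\sum\min(\mu-1,j-1)=N_j(v).
$$
We start from $N_n(\hat p)=n-Z(p)$. After $n-1$ applications of $1+\eps\,d/dt$ we
have $N_1\ge n-Z(p)$, and after one more there are at least $n-Z(p)$ sign
changes modulo $\pi$. These persist under small perturbations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{master}]
The bound on the rank in (a) follows from the rest of (a): a space of real
polynomials of dimension greater than $2\ka$ contains a non-zero element that
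vanishes at $\ka$ given points of $H$. If $n<2\ka-1$, then $Z(p)<2\ka$ for all
$p\in\RR_n[z]$, and there is nothing more to prove. So let $n\ge2\ka-1$.

We have
$$
R_z(z+w)^n=n(1-zw)(z+w)^{n-1}=R_w(z+w)^n,
$$
and $R_z$ commutes with $R_w$. Therefore $(1+\eps R_w)^nF$ is the symbol of
$TS_\eps$.

Clearly (a) is sufficient. If (b) holds, then $TS_\eps$ is zero decreasing at
level $\ka$ by Lemma~\ref{suff}. Letting $\eps\to0$ we get the same for $T$.

Conversely, suppose that $T$ is zero decreasing at level $\ka$ and that (b)
fails for some $\eps>0$. By Lemma~\ref{test} there is a non-zero $p=(z+w)^mg$
with $\deg g\le2\ka-1$ such that $TS_\eps p$ vanishes at $\ka$ distinct points of
$H$. Since $Z(p)<2\ka$, Lemma~\ref{smooth} gives $Z(TS_\eps p)<2\ka$, so
$TS_\eps p=0$. We now argue as in \cite[Lemma~1]{BB}. For any $f\in\RR_n[z]$ and
small $\delta\ne0$ we have $Z(S_\eps p+\delta f)<2\ka$. Hence
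$Tf=\delta^{-1}T(S_\eps p+\delta f)$ has fewer than $2\ka$ non-real zeros, and
(a) holds.

Finally, if $T$ is injective and zero decreasing at level $\ka$, then the
polynomials $T[(z+w)^mg]$ in $(*)$ are non-zero and have fewer than $2\ka$
non-real zeros. So $F$ is $\ka$-stable. The converse is Lemma~\ref{suff}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{inj}]
It is clear that (i) implies (ii). Together with injectivity, (ii) gives $(*)$
for all $\ka$ and $n$, which is (iii). By Lemma~\ref{suff}, (iii) implies (i).
\end{proof}

\subsection{Sequences and Their Symbols}\label{ss32}

\begin{proof}[Proof of Theorem~\ref{karlin}]
Let $T(z^k)=\ga_kz^k$, so that $E(\theta)J_n=T[E(\theta)(1+z)^n]$.

\medskip

(i) $\Leftrightarrow$ (ii). Condition (ii) is trivial when $\deg E>n$. For
$d\le n$ the map $E\mapsto E(\theta)(1+z)^n$ sends $\RR_d[z]$ into
$(1+z)^{n-d}\RR_d[z]$. It is injective, because a non-zero $E\in\RR_d[z]$ cannot
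vanish at all of $0,\ldots,n$. So it is bijective, and (ii) is condition (ii) of
Corollary~\ref{inj} for $w=1$. The case of any $w\ne0$ follows because $T$
commutes with the substitution $z\mapsto wz$. The case $w=0$ holds for every
diagonal operator.

\medskip

(ii) $\Rightarrow$ (iii). Taking $E=1$ we get $J_n(z)=\ga_0\prod_i(1+y_iz)$ with
$y_i>0$ and $\sum y_i=n\ga_1/\ga_0$. Hence
$\binom nk\ga_k\le\ga_0(n\ga_1/\ga_0)^k/k!$. Letting $n\to\infty$ gives
$\ga_k\le\ga_0(\ga_1/\ga_0)^k$, so $\Phi$ is of exponential type. By dominated
convergence $(E(\theta)J_n)(z/n)\to E(\theta)\Phi(z)$ locally uniformly, and
Hurwitz' theorem applies.

\medskip

(iii) $\Rightarrow$ (ii). Define
$$
\Lambda_n\Big(\sum_k a_kz^k\Big)=\sum_{k=0}^n\frac{n!}{(n-k)!}a_kz^k .
$$
We recall why $\Lambda_n$ does not increase $Z$ on polynomials. Given
$p=\sum a_kz^k$ and $N\ge\max(n,\deg p)$, form $z^Np(1/z)$, differentiate $N-n$
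times, reverse the coefficients again and replace $z$ by $Nz$. None of these
steps increases $Z$. Up to a constant factor the result is
$$
\sum_{k=0}^n\frac{n!}{(n-k)!}\,\frac{N^k(N-k)!}{N!}\,a_kz^k,
$$
which tends to $\Lambda_np$ as $N\to\infty$.

Now $f=E(\theta)\Phi$ is a real entire function of exponential type with
$Z(f)\le\deg E$. By Hadamard's factorization theorem it is a locally uniform
limit of real polynomials $f_i$ with $Z(f_i)\le\deg E$. Since
$\Lambda_nf_i\to\Lambda_nf=E(\theta)J_n$, we obtain (ii).

\medskip

The last two arguments treat each $E$ separately, apart from the use of $E=1$.
So it remains to show that (ii) for positive $E$ implies (ii) for all $E$. Write
$E=E_1E_2$, where $E_1$ has only real zeros and $E_2>0$ on $\RR$. The polynomial
$E_2(\theta)J_n$ has degree $n$ and positive coefficients, so it has at least
$n-\deg E_2$ negative zeros. By \eqref{rolle}, $E(\theta)J_n$ is zero or has at
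least $n-\deg E$ negative zeros.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{qexp}]
By Euler's identity $\Phi(z)=\prod_{j\ge0}(1+q^jz)$, an entire function of order
zero. Let $E$ be a monic real polynomial of degree $d$ and put
$f=E(\theta)\Phi$. By Theorem~\ref{karlin} we must show that $Z(f)\le d$. Since
$f\ne0$, we can choose $x_0\in(q,1)$ with $f(-q^{-j}x_0)\ne0$ for all $j\ge0$.

\medskip

{\em Claim 1.} The function $f$ has at least $N-d$ zeros in the interval
$(-q^{-N}x_0,-x_0)$.

\medskip

From the product formula,
$$
\Phi(-q^{-j}x)=(-1)^j\Phi(-x)P_j(x),\qquad P_j(x)=\prod_{i=1}^j(q^{-i}x-1).
$$
Here $\Phi(-x_0)>0$ and $P_j(x_0)>0$. Moreover
$$
P_j(x)=P_j(x_0)\prod_{i=1}^j\big(1+b_i(x-x_0)\big),\qquad
b_i=\frac1{x_0-q^i}>0 .
$$
We apply $E(x\,d/dx)$, which commutes with dilations, and evaluate at $x_0$. By
Leibniz' rule,
$$
s_j:=\frac{(-1)^jf(-q^{-j}x_0)}{P_j(x_0)}=\sum_{i=0}^dc_i\,e_i(b_1,\ldots,b_j).
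$$
Here $e_i$ is the $i$th elementary symmetric function, the real numbers $c_i$ do
not depend on $j$, and $c_d=d!\,x_0^d\,\Phi(-x_0)\ne0$. The sequence
$$
\frac{s_{j+1}-s_j}{b_{j+1}}=\sum_{i=1}^dc_i\,e_{i-1}(b_1,\ldots,b_j)
$$
has the same form with $d-1$ in place of $d$, and passing to it removes at most
one sign change. After $d$ such steps we reach the constant sequence $c_d$. So
$(s_j)_{j\ge0}$ has at most $d$ sign changes. Whenever $s_js_{j+1}>0$, the
function $f$ has a zero between $-q^{-j-1}x_0$ and $-q^{-j}x_0$. This proves
Claim 1.

\medskip

{\em Claim 2.} For large $N$ the function $f$ has exactly $N$ zeros in the disk
$|z|<q^{-N}x_0$.

\medskip

For $z=q^{-N}y$ we have $\theta\Phi(z)/\Phi(z)=N+h_N(y)$, where
$$
h_N(y)=\sum_{j\ge0}\frac{q^jy}{1+q^jy}-\sum_{i=1}^N\frac1{1+q^{-i}y}.
$$
The functions $h_N$ are uniformly bounded on compact subsets of $q<|y|<1$, and
by Cauchy's estimates so are their derivatives of each fixed order. From the
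recursion $\theta^{i+1}\Phi/\Phi=(N+h_N+\theta)(\theta^i\Phi/\Phi)$ we get
$\theta^i\Phi/\Phi=N^i+O(N^{i-1})$ on $|y|=x_0$. Thus $f=N^d\Phi\cdot(1+O(1/N))$
on the boundary of the disk. As $\Phi$ has exactly $N$ zeros inside, Claim 2
follows from Rouch\'e's theorem.

\medskip

The two claims give $Z(f)\le d$, so $\ga$ is a CZDS.

Suppose now that $\ga_k=\varphi(k)$ with $\varphi$ in the Laguerre--P\'olya class
and with zeros $x_j<0$. Hadamard's product for $\varphi$ gives
$-(\log\varphi)''(x)=a+\sum_j(x-x_j)^{-2}$ with $a\ge0$, which is non-increasing
on $[0,\infty)$. Therefore
$$
\log Q_k=-\int_{-1}^1(1-|t|)(\log\varphi)''(k+t)\,dt
$$
is non-increasing in $k$. But for our sequence
$$
Q_k=\frac1q\cdot\frac{k(1-q^{k+1})}{(k+1)(1-q^k)} .
$$
This is smaller than $1/q$ for every $k\ge1$ and tends to $1/q$, a contradiction.
\end{proof}

\subsection{Dominant Indices}\label{ss33}

\begin{proof}[Proof of Theorem~\ref{trop}]
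The dominant indices are the abscissas of the vertices of the upper convex hull
of the points $(k,\log(\la_k|a_k|))$ with $a_k\ne0$. In particular they include
the lowest and the highest exponent of $p$. Call $[u,v]$ a {\em gap} if $u<v$ are
consecutive dominant indices. For a gap and an integer $k$ with $u<k<v$ we write
$$
g=v-u,\qquad j=k-u,\qquad s=j/g .
$$
Then $\la_k|a_k|\le(\la_u|a_u|)^{1-s}(\la_v|a_v|)^s$. The sequence
$\log\la_k+\frac12k^2\log7$ is concave, so
$\la_k\ge7^{j(g-j)/2}\la_u^{1-s}\la_v^s$. Hence
\begin{equation}\label{coef}
|a_k|\le7^{-j(g-j)/2}|a_u|^{1-s}|a_v|^s .
\end{equation}

Let $E$ be the monic polynomial whose zeros are the midpoints of those gaps
$[u,v]$ for which $a_ua_v<0$. Its degree is the number of sign changes in the
statement, and $a_kE(k)$ is non-zero and has the same sign for all dominant $k$.
By \eqref{rolle} it is enough to prove that $E(\theta)p$ has no positive zeros.
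Fix $x>0$ and put $t_k=|a_kE(k)|x^k$. We show that the dominant $t_k$ have a
larger sum than all the others.

Let $[u,v]$ be a gap with $g\ge2$. Put $\alpha=1/2$ if $u$ is the right end of
another gap of length at least $2$, and $\alpha=1$ otherwise. Define $\beta$ in
the same way at $v$. Each dominant index receives a total weight of at most $1$
from the gaps next to it. It therefore suffices to prove
\begin{equation}\label{gap}
\sum_{u<k<v}t_k<\alpha t_u+\beta t_v .
\end{equation}

We estimate the quotient $|E(k)|/(|E(u)|^{1-s}|E(v)|^s)$ one zero of $E$ at a
time. A zero at the midpoint of $[u,v]$ contributes a factor at most $1$. A zero
at distance $y>0$ to the left of $u$ contributes
$$
\psi(y)=\frac{y+j}{y^{1-s}(y+g)^s}.
$$
Since $y+j=(1-s)y+s(y+g)$, we have $\psi>1$, and $(\log\psi)'<0$ by the convexity
of $1/y$. Put $c_i=\frac12\cdot\frac32\cdots(i-\frac12)$ and
$A_i=c_{i+1}/(i+1)$. Because $sg=j$,
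$$
\prod_{i=1}^N\psi(i-\tfrac12)=\frac{c_g^s}{c_j}\cdot
\frac{\prod_{l=0}^{j-1}(N+\frac12+l)}{\prod_{l=0}^{g-1}(N+\frac12+l)^s}
\longrightarrow\frac{c_g^s}{c_j}\qquad(N\to\infty).
$$
Moreover,
\begin{equation}\label{first}
\frac{2^{1-s}\psi(1)}{\psi(\frac12)}
=\frac{j+1}{j+\frac12}\Big(\frac{g+\frac12}{g+1}\Big)^s\ge1 .
\end{equation}

Let $y_i$ be the distance from $u$ to the midpoint of the $i$th gap to the left
of $u$. Then $y_i\ge i-\frac12$, and $y_1\ge1$ if $\alpha=1/2$. There are only
finitely many gaps. Using \eqref{first} when $\alpha=1$, we find for both values
of $\alpha$ that
$$
\alpha^{s-1}\prod_i\psi(y_i)<2^{1-s}\psi(1)\prod_{i\ge2}\psi(i-\tfrac12)
=\frac{A_g^s}{A_j}.
$$
By symmetry, $\beta^{-s}$ times the contribution of the zeros to the right of $v$
is less than $A_g^{1-s}/A_{g-j}$. Together with \eqref{coef} and the inequality
of arithmetic and geometric means this gives
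$$
t_k<\eta_{g,j}(\alpha t_u)^{1-s}(\beta t_v)^s
\le\eta_{g,j}\big((1-s)\alpha t_u+s\beta t_v\big),\qquad
\eta_{g,j}=\frac{7^{-j(g-j)/2}A_g}{A_jA_{g-j}} .
$$
Since $\eta_{g,j}=\eta_{g,g-j}$, summing over $j$ shows that \eqref{gap} holds as
soon as
$$
\sigma_g:=\sum_{j=1}^{g-1}\eta_{g,j}\le2 .
$$

From $A_1=\frac38$, $A_2=\frac58$, $A_3=\frac{105}{64}$ and $A_4=\frac{189}{32}$
we get
$$
\sigma_2=\frac{40}{9\sqrt7}<1.7,\qquad \sigma_3=2,\qquad
\sigma_4=\frac{96}{5\cdot7^{3/2}}+\frac{378}{25\cdot49}<1.4 .
$$
Let $g\ge5$. For $i\ge1$ the ratio $A_{i+1}/A_i=(i+\frac32)(i+1)/(i+2)$ lies
between $1$ and $i+1$. So $A_j\ge\frac38$ and $A_g/A_{g-j}\le g^j$, whence
$$
\eta_{g,j}\le\tfrac83\big(g\,7^{-(g-j)/2}\big)^j .
$$
The number in parentheses is at most $5/49$ for $j=1$, and at most
$6\cdot7^{-3/2}<1/3$ for $2\le j\le g/2$. By symmetry
$\sigma_g\le\frac{16}3\big(\frac5{49}+\frac16\big)<2$. This proves \eqref{gap}
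and the theorem.
\end{proof}

The passage from dominant indices to actual zeros in part (a) below follows the
approach of \cite{FNS}.

\begin{proof}[Proof of Theorem~\ref{hutch}]
(a) Let $T(z^k)=\ga_kz^k$. This operator preserves the degree and the order of
vanishing at $0$, and it commutes with $z\mapsto-z$. So it is enough to show that
$Z_+(Tp)\ge Z_+(p)$ for every non-zero $p=\sum a_kz^k$.

Put $D=34/7$ and $\la_k=\ga_kD^{k^2/2}$. Then $\la$ satisfies the hypothesis of
Theorem~\ref{trop}. For each $\la$-dominant $k$ choose $x_k$ as in
Definition~\ref{def3}. These points increase with $k$, and hence so do the points
$y_k=D^kx_k$. For $j\ne k$,
$$
\ga_j|a_j|y_k^j=D^{k^2/2}D^{-(j-k)^2/2}\la_j|a_j|x_k^j
\le D^{-(j-k)^2/2}\ga_k|a_k|y_k^k .
$$
Since $\sum_{i\ge1}D^{-i^2/2}<0.4538+0.0424+0.0009<1/2$, the value $Tp(y_k)$ has
the sign of $a_k$. So $Z_+(Tp)$ is at least the number of sign changes among the
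dominant coefficients, and by Theorem~\ref{trop} this is at least $Z_+(p)$.

\medskip

(b) We may assume that $C\ge1$. Choose $N\ge1$ with $C(N+2)/(N+1)<16/3$. For
$M\ge C$ define $\ga$ by $\ga_0=\ga_1=1$, $Q_{N+1}=Q_{N+3}=C$, and $Q_k=M$ for all
other $k$. We test Theorem~\ref{karlin}(iii) with
$$
E(k)=(k-N-2)^2+2,
$$
whose values at $N,\ldots,N+4$ are $6,3,2,3,6$. Put $f=E(\theta)\Phi$.

Let $i\in\{N,N+2\}$ and $\rho_i=\ga_i/\ga_{i+1}$. The numbers
$\ga_k\rho_i^k/(\ga_i\rho_i^i)$ equal $1,1,1/C$ for $k=i,i+1,i+2$. For any other
$k$ they are at most $M^{-l}$, where $l$ is the distance from $k$ to $[i,i+2]$.
Hence, as $M\to\infty$,
$$
\frac{i!\,f(\rho_iz)}{\ga_i\rho_i^i}\longrightarrow
z^i\Big(E(i)+\frac{E(i+1)}{i+1}z+\frac{E(i+2)}{C(i+1)(i+2)}z^2\Big)
$$
locally uniformly. In both cases $E(i+1)^2=9$ and $E(i)E(i+2)=12$. The quadratic
factor therefore has non-real zeros, because $C(i+2)/(i+1)<16/3$. Since
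$\rho_{N+2}/\rho_N=CM\to\infty$, we obtain two different pairs of non-real zeros
of $f$ for large $M$. Thus $Z(f)\ge4>\deg E$, and $\ga$ is not a CZDS.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{alpha}]
For $\alpha\ge2$ the quantity $\log Q_k=(k+1)^\alpha-2k^\alpha+(k-1)^\alpha$ is
non-decreasing in $k$. For $\alpha\ge5/2$ it is therefore at least
$2^{5/2}-2>3.65>\log34$.
\end{proof}

\section{Open Problems}\label{s4}

The results above lead to the following questions:
\begin{enumerate}
\item[(a)] What is the best constant in Theorem~\ref{hutch}(a)?
\item[(b)] Is every positive CZDS with $\log(1/\ga_k)=o(k^2)$ of Laguerre type?
\item[(c)] Can Theorem~\ref{master} be expressed through the single function
$T[e^{zw}]$?
\end{enumerate}

Question (a). The constant lies between $16/3$ and $34$. If it is at most $e^2$,
then Problem~\ref{pb3} has a positive answer in the remaining range
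$2<\alpha<5/2$. The best constant in Theorem~\ref{trop} is not known either.

Question (b). This is the range left between the theorem of Bakan and Ruscheweyh
\cite{BR} and Theorem~\ref{qexp}. A first case is to decide, for large $A$,
whether $(1/k!^A)_{k\ge0}$ remains a CZDS when its first term is changed
slightly. Theorem~\ref{karlin} turns this into a question about the zeros of
explicit entire functions.

Question (c). At level one this was done in \cite{BB}, and
Theorem~\ref{karlin}(iii) does it at all levels for positive sequences. Our proof
uses the fact that $\Lambda_n$ commutes with diagonal operators, so it does not
extend directly.

\end{document}
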